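\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bo}{\partial}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\cu}{{\mathcal U}}
\newcommand{\car}{{\mathcal R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\atom}{\mathtt{Atom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoreme}{Th\'eor\`eme}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Algebraic Morse theory by a single change of basis\\[6pt]
\large Th\'eorie de Morse alg\'ebrique par un seul changement de base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kozlov's theorem that an acyclic matching splits
a free chain complex into its Morse complex and one two-term acyclic
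complex for each matched pair.

The proof makes one substitution: the lower element of every pair is
replaced by the boundary of the upper one. The geometric series which
inverts this substitution is the sum over alternating paths, so the Morse
complex appears at once as a quotient. No ordering of the basis, induction
on the matching, block matrix computation, or perturbation lemma is needed.

\medskip
\noindent{\bf R\'esum\'e.}
Nous donnons une preuve courte du th\'eor\`eme de d\'ecomposition de
Kozlov. Elle repose sur une seule substitution, dont l'inverse est la somme
sur les chemins altern\'es qui d\'efinit le complexe de Morse.
\end{abstract}

\section*{Version fran\c{c}aise abr\'eg\'ee}

Cette note red\'emontre le r\'esultat suivant de Kozlov~\cite{Ko1}. Les
d\'efinitions sont rappel\'ees dans la section~\ref{sec:def}.

\begin{theoreme}
Tout couplage acyclique $\cm$ sur un complexe libre $C_*$ muni d'une base
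fournit un isomorphisme de complexes
$C_*\cong C_*^\cm\oplus\bigoplus_{(a,b)\in\cm}\atom(\dim b)$.
\end{theoreme}

Pour chaque paire $(a,b)\in\cm$, rempla\c{c}ons $a$ par
$\bo b/w(b\succ a)$. Cette substitution s'\'ecrit $\id-N$, o\`u $N$
prolonge les chemins altern\'es d'un pas. Par acyclicit\'e, $N$ est
nilpotent en chaque degr\'e. La formule $(\id-N)^{-1}=\sum_k N^k$ montre
\`a la fois que l'on obtient une base, et que le quotient de $C_*$ par le
sous-complexe $T_*$ engendr\'e par les $b$ et les $\bo b$ est le complexe
de Morse. Enfin, si $h$ envoie chaque $\bo b$ sur $b$ et annule le reste de
la nouvelle base, alors $\bo h+h\bo$ est une r\'etraction de $C_*$
sur~$T_*$.

\section{Matchings, alternating paths, and the Morse complex.}
\label{sec:def}

Forman's discrete Morse theory~\cite{Fo} was carried over to abstract chain
complexes by Kozlov~\cite{Ko1}, Sk\"oldberg~\cite{Sk1}, J\"ollenbeck and
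Welker~\cite{JW}, and Jonsson~\cite{Jo}. Kozlov proved that the Morse
complex is a direct summand, and determined its complement. The usual
proofs in the subject cancel the matched pairs one at a time
\cite{Ko1,Ga}, construct a gradient flow or a splitting homotopy
\cite{Fo,Sk1}, or invoke the perturbation lemma \cite{RS,Sk2,CLZ}. The most
economical ones known to us eliminate all pairs at once and construct
corrected critical generators, see \cite{Jo,He,Se,Ko2}.

In this note we prove Kozlov's theorem from the definitions, leaving the
critical generators as they are. The point is that one geometric series
both justifies the change of basis and computes the Morse boundary. The
ingredients have appeared before, and our contribution is the shorter way
of combining them. Remarks~\ref{rem:credit} and~\ref{rem:compare} give
their sources and say which steps are saved.

We follow the notation of~\cite{Ko1}. Fix a commutative unital ring $\car$.
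A {\it free chain complex with a basis} $(C_*,\Omega)$ is a chain complex
of $\car$-modules, with differential $\bo$, together with a finite basis
$\Omega_n$ of each $C_n$. Here $\Omega=\bigcup_n\Omega_n$, and $\dim x=n$
for $x\in\Omega_n$. We make no boundedness assumption. For $b\in\Omega_n$
and $a\in\Omega_{n-1}$, let $w(b\succ a)$ be the coefficient of $a$ in
$\bo b$, and write $b\succ a$, or $a\prec b$, when it is nonzero.

\begin{definition}
A {\bf partial matching} is a set $\cm$ of pairwise disjoint pairs $(a,b)$
of basis elements, each with $b\succ a$ and with $w(b\succ a)$ a unit
of~$\car$.
\end{definition}

For $(a,b)\in\cm$ we put $a=d(b)$. The basis $\Omega$ is the disjoint union
of the set $\cd$ of lower elements $a$ of the pairs, the set $\cu$ of upper
elements $b$, and the set $\cc$ of unmatched, or {\it critical}, elements.

\begin{definition}
The matching $\cm$ is {\bf acyclic} if no distinct $b_1,\dots,b_k\in\cu$,
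with $k\geq 2$, satisfy
\begin{equation}\label{eq:cycle}
d(b_1)\prec b_1\succ d(b_2)\prec b_2\succ\dots\succ d(b_k)\prec b_k
\succ d(b_1).
\end{equation}
\end{definition}

An {\it alternating path} from $s\in\Omega_n$ to $t\in\Omega_{n-1}$ has the
form
\[
p=(s\succ x_0\prec b_1\succ x_1\prec\dots\prec b_k\succ x_k=t),
\qquad k\geq 0,
\]
with distinct $b_1,\dots,b_k\in\cu$ and with $x_{i-1}=d(b_i)$ for
$1\leq i\leq k$. We write $p_\bullet=t$, and give $p$ the {\it weight}
\begin{equation}\label{eq:weight}
w(p)=w(s\succ x_0)\prod_{i=1}^k
\frac{-w(b_i\succ x_i)}{w(b_i\succ x_{i-1})}.
\end{equation}

\begin{definition}
The {\bf Morse complex} $C_*^\cm$ of an acyclic matching is the graded free
module on $\cc$, with the operator $\bo^\cm s=\sum_p w(p)\,p_\bullet$ for
$s\in\cc$. Here $p$ runs over the alternating paths from $s$ to critical
elements.
\end{definition}

We do not assume that $\bo^\cm$ squares to zero; this will follow from the
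proof.

\section{The splitting theorem.}

Write $\atom(n)$ for the complex which consists of the identity map
$\car\to\car$ from degree $n$ to degree $n-1$, and is zero elsewhere. We
shall see that the elements $b$ and $\bo b$, for $b\in\cu$, span a direct
sum of such complexes, that the quotient by this sum is $C_*^\cm$, and that
$C_*$ retracts onto the sum.

\begin{theorem}[Kozlov \cite{Ko1}]\label{thm:main}
For every acyclic matching $\cm$ on a free chain complex with a basis
$(C_*,\Omega)$, there are subcomplexes $K_*$ and $T_*$ such that
\[
C_*=K_*\oplus T_*,\qquad K_*\cong C_*^\cm,\qquad
T_*\cong\bigoplus_{(a,b)\in\cm}\atom(\dim b).
\]
\end{theorem}

\begin{proof}
Let $N\colon C_*\to C_*$ be the degree-preserving linear map which vanishes
on $\cc\cup\cu$ and is given, for $(a,b)\in\cm$, by
\[
Na=a-\frac{\bo b}{w(b\succ a)}
=\sum_{x\prec b,\ x\neq a}\frac{-w(b\succ x)}{w(b\succ a)}\,x .
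\]

\noindent{\it The series.}
Applying this formula $k$ times to $x_0\in\Omega_n$ gives
\begin{equation}\label{eq:power}
N^kx_0=\sum\ \Biggl(\,\prod_{i=1}^k
\frac{-w(b_i\succ x_i)}{w(b_i\succ x_{i-1})}\Biggr)\,x_k,
\end{equation}
summed over all sequences
$x_0\prec b_1\succ x_1\prec\dots\prec b_k\succ x_k$ with
$(x_{i-1},b_i)\in\cm$ and $x_i\neq x_{i-1}$. In such a sequence the $x_i$
are distinct: if $x_i=x_j$ with $j-i>0$ minimal, then $b_{i+1},\dots,b_j$
form a cycle~\eqref{eq:cycle}. Hence $N^k$ vanishes on $C_n$ for
$k\geq|\Omega_n|$. So $\varphi=\id-N$ is an automorphism of each module
$C_n$, with inverse $\sum_{k\geq0}N^k$.

Now let $s$ be critical, and apply this inverse to
$\bo s=\sum_{x_0\prec s}w(s\succ x_0)\,x_0$. The resulting sequences with
$x_k$ critical, prefixed by $s$, are exactly the alternating paths from $s$
to critical elements. By~\eqref{eq:power}, they carry the
weights~\eqref{eq:weight}. Thus
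\begin{equation}\label{eq:key}
\varphi^{-1}(\bo s)=\bo^\cm s+y_s,
\qquad\text{with $y_s$ in the span of $\cu\cup\cd$.}
\end{equation}

\noindent{\it The quotient.}
The automorphism $\varphi$ fixes every element of $\cc\cup\cu$, and sends
each $d(b)$ to a unit multiple of $\bo b$. Therefore the elements
\begin{equation}\label{eq:basis}
s\quad(s\in\cc),\qquad b\quad(b\in\cu),\qquad \bo b\quad(b\in\cu)
\end{equation}
form a basis of $C_*$. Let $T_*$ be the span of the last two families, that
is, of $\varphi(\cu\cup\cd)$. Since $\bo(\bo b)=0$, it is a subcomplex, and
is the direct sum of one copy of $\atom(\dim b)$ for each $b\in\cu$. The
quotient $C_*/T_*$ is free on the classes of the critical elements.
Applying $\varphi$ to~\eqref{eq:key} gives
\[
\bo s=\bo^\cm s+\varphi(y_s)\equiv\bo^\cm s\pmod{T_*}.
\]
So $C_*^\cm$ is a chain complex, isomorphic to $C_*/T_*$.

\medskip
\noindent{\it The retraction.}
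Define a linear map $h$ of degree $1$ on the basis~\eqref{eq:basis} by
$h(\bo b)=b$ and $h(b)=h(s)=0$, and put $\pi=\bo h+h\bo$. This is a chain
map, since $\bo\pi=\bo h\bo=\pi\bo$. Its image lies in the subcomplex
$T_*$, because the image of $h$ does. It is the identity on $T_*$, because
$\pi b=b$ and $\pi\bo b=\bo\pi b=\bo b$ for $b\in\cu$. Hence
$C_*=K_*\oplus T_*$, where $K_*=\ker\pi\cong C_*/T_*\cong C_*^\cm$.
\end{proof}

\begin{remark}
The decomposition is explicit. The isomorphism $C_*^\cm\to K_*$ sends a
critical element $s$ to $s-\pi s=s-h\bo s$, and $h$ is a chain homotopy
between the identity of $C_*$ and the projection $\id-\pi$ onto~$K_*$.
\end{remark}

\begin{remark}
In~\cite{Ko1} the splitting is stated for complexes bounded on the right,
and for unbounded complexes only an isomorphism in homology is drawn. The
proof above makes no distinction between these cases.

It also allows infinite bases $\Omega_n$, provided there is no infinite
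sequence $x_0\prec b_1\succ x_1\prec\cdots$ of the kind used
in~\eqref{eq:power}. Indeed, the sequences starting at a given $x_0$ then
form a finitely branching tree with no infinite branch. By K\"onig's lemma
this tree is finite, so $\sum_kN^k$ is a finite sum on every chain, which
is all that was used.
\end{remark}

\begin{remark}\label{rem:credit}
The closest earlier arguments are those of Jonsson
\cite[Section~4.4]{Jo} and of Kozlov's book~\cite{Ko2}. The subcomplex
spanned by the $b$ and the $\bo b$ occurs in both, and the replacement of
$a$ by $\bo b$ is already a part of the inductive step in~\cite{Ko1}.
Viewing the reduced complex as a quotient goes back, for cell complexes, to
the collapsing schemes of Brown and Geoghegan, see~\cite{Br}.

The operator $\varphi$ is the one inverted in the perturbation lemma, and
the expansion of its inverse in paths is used in \cite{RS,Sk2}. Chen, Liu,
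and Zhou \cite[Theorem~2.1(b)]{CLZ} obtain a general form of the exact
sequence $0\to T_*\to C_*\to C_*^\cm\to0$ from that lemma and further
matrix identities. In the abstract setting of Chuang and Lazarev~\cite{CL},
$\varphi^{-1}$ is one of the two factors of the gauge transformation which
gives their decomposition theorem. The retraction $\bo h+h\bo$ is the
standard way to split off a contractible subcomplex which is a summand in
each degree. The accounts of \cite{Br,Jo,Ko2,Se} in this note are given
from memory.
\end{remark}

\begin{remark}\label{rem:compare}
The proof in~\cite{Ko1} needs a linear extension adapted to the matching,
one change of basis for each pair, an induction which tracks weights and
acyclicity, and a passage to the limit. None of these occurs above. Nor do
we need the homotopy identities which make up the proof of the
perturbation lemma.

Simultaneous elimination, carried through to the full statement of
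Theorem~\ref{thm:main}, has four tasks:
\begin{enumerate}
\item[(1)] invert the block of $\bo$ from $\cu$ to $\cd$;
\item[(2)] change both the lower generators and the critical generators,
and check that the result is a basis;
\item[(3)] show that the corrected critical generators span a subcomplex,
and compute its differential, a Schur complement;
\item[(4)] identify the Schur complement with the sum over paths.
\end{enumerate}
Here the one formula $\varphi^{-1}=\sum_kN^k$ does the work of (1), of (4),
and of the part of (2) which concerns the lower generators. The rest of (2)
and all of (3) are replaced by the observation that $\pi b=b$. In
particular, we never compute the boundary of a corrected generator, and
never have to check that a map defined by paths commutes with the
differentials.
\end{remark}

\end{document}
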